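# A CRITICAL TOTAL CHARGE FOR THE BROWNIAN BRIDGE POLYMER MODEL ON AN UNDIRECTED WALK

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the Brownian bridge polymer of Martínez and Petritis, with $T$ monomers and total charge $b$, when its shape is a simple random walk on $\mathbb Z^d$, $d\ge1$. The quenched free energy is computed; unlike in the directed case, it need not be self-averaging. Our main result is a sharp transition of the annealed model, at every temperature, when $b$ is of order $V=\mathrm{const}\cdot(T/\log T)^{d/(d+2)}$. Below a critical value $u_cV$, the charge stays in a globule of $V$ sites and costs $\beta b^2/V$. Above it, the globule saturates and the excess is expelled at a linear cost. The proof resolves the collapsed phase beyond its leading order by a surgery on the edge counts of the walk.

## 1 The model and the main results

A chain carrying charges of both signs gains by folding, since charges that meet can cancel. A net charge cannot cancel and tends to open the chain. It is therefore natural to ask how much net charge a folded chain can hold. For Coulomb forces, Kantor and Kardar [10] compared this problem with Rayleigh's instability of a charged drop. We solve it for an annealed model with contact forces.

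The contact model was introduced in [9] and its directed version in [4]. Martínez and Petritis [13] fixed the total charge $b$ by taking the charges to be increments of a Brownian bridge. For a directed walk, they proved that the quenched specific free energy converges in distribution to a constant which does not depend on $\lim b^2/T$. They left the case of undirected walks open.

Later work on the annealed undirected model leaves the total charge free and gives the charges a bias $h$. Caravenna, den Hollander, Pétrélis and Poisat [3] for $d=1$, and Berger, den Hollander and Poisat [1] for $d\ge2$, established a critical bias separating a collapsed phase from an extended one. In [3], the large deviations of the charge on the scale $T$ are also obtained. Their rate function has a linear piece, which signals phase coexistence.

In the collapsed phase, the leading order $T^{d/(d+2)}(\log T)^{2/(d+2)}$ of the logarithm of the partition function is given in [8, Chapter 8]. As explained in [1], the argument sketched there needs a superadditivity property that is known in part of the phase. At zero bias the problem is of the Donsker–Varadhan type [6] treated in [2]. This leading order does not depend on the bias, so it cannot locate the charge at which the collapsed state gives way. For that one needs the next order, which is smaller by a factor $\log T$. (See [5] for the related problem of a biased walk among obstacles, and [15] for the different model with frozen charges.)

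We now define the model. Let $S_1=0,S_2,\dots,S_T$ be a simple random walk on $\mathbb Z^d$, with range $R$ and local times $\ell_x=\#\{i\le T:S_i=x\}$. Let $X$ be an independent Brownian bridge with $X_0=0$ and $X_T=b\ge0$. Put
$$Q_x=\sum_{i:S_i=x}(X_i-X_{i-1}),\qquad H_T=\sum_xQ_x^2 .$$
For a directed walk this is the Hamiltonian of [13]. Fix $\beta>0$. The quenched and annealed partition functions are
$$Z_T(b)=\mathbb E[e^{-\beta H_T}\mid S],\qquad \overline Z_T(b)=\mathbb E\,Z_T(b),$$
and the quenched specific free energy is $f_T=-(\beta T)^{-1}\log Z_T(b)$. Set
$$\varphi(\ell)=\tfrac12\log(1+2\beta\ell),\quad w(\ell)=\frac{\ell}{1+2\beta\ell},\quad \Phi=\sum_x\varphi(\ell_x),\quad W=\sum_xw(\ell_x),$$
$$G_T(\lambda)=\mathbb E\,e^{-\Phi+\lambda W},\qquad \lambda_c=\sup\Big\{\lambda\ge0:\limsup_T\tfrac1T\log G_T(\lambda)\le0\Big\}.$$
Then $G_T(h^2/2)$ is the partition function $\mathbb Z_T^{*,h,\beta}$ of [1] for Gaussian charges, and $h_c=\sqrt{2\lambda_c}$ is the critical bias of [1, 3]. We shall see that $2\beta\le h_c^2\le(1+2\beta)\log(4+8\beta)$.

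Let $\mu_d$ be the principal Dirichlet eigenvalue of $-\frac1{2d}\Delta$ in the ball of unit volume. Define
$$V=V_T=\Big(\frac{2(d+2)\mu_d}{d}\,\frac{T}{\log T}\Big)^{d/(d+2)},\qquad u_c=\frac{h_c}{2\beta},$$
$$I(u)=\begin{cases}\beta u^2,&0\le u\le u_c,\\ h_cu-h_c^2/(4\beta),&u\ge u_c.\end{cases}$$

**Theorem 1.1** *For every $d\ge1$, every $\beta>0$ and every sequence $b=o(T)$,*
$$-\log\frac{\overline Z_T(b)}{\overline Z_T(0)}=V\,I(b/V)+o(V+b).$$

The singularity of $I$ at $u_c$ corresponds to a change in the configuration. Call $\mathcal K=\{x:\ell_x\ge T^{1/(d+2)}\}$ the *globule*. The annealed Gibbs measure is the law of $(S,X)$ weighted by $e^{-\beta H_T}/\overline Z_T(b)$.

**Theorem 1.2** *Let $b/V\to u\in[0,\infty)$. In probability under the annealed Gibbs measure, $|\mathcal K|/V\to1$, the globule contains all but $o(T)$ monomers, and*
$$\frac1V\sum_{x\in\mathcal K}Q_x\to\min(u,u_c),\qquad \frac1V\sum_{x\notin\mathcal K}w(\ell_x)\to\frac{(u-u_c)_+}{h_c}.$$
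*In particular, $|R\setminus\mathcal K|$ is $o(V)$ if $u\le u_c$ and is of order $V$ if $u>u_c$.*

Both theorems rest on the following second-order estimate, valid up to the critical bias.

**Theorem 1.3** *For every $0\le h<h_c$,*
$$\log G_T(h^2/2)=\log G_T(0)+\frac{h^2}{4\beta}V+o(V).$$

**Remark:** The proof also recovers the leading order, $\log\overline Z_T(0)\sim\log G_T(0)\sim-\frac12V\log T$. Our contribution is the term of order $V$.

The quenched problem is more elementary. Part (i) below contains Theorem 1.1 of [13], which is the case of the directed walk, with $\gamma=p$ and $\varrho=0$.

**Theorem 1.4** *(i) Let $S$ be any transient random walk on $\mathbb Z^d$, with escape probability $\gamma$, and let $\mathsf G\ge1$ be geometric with parameter $\gamma$. If $b/T\to\varrho<\infty$, then almost surely*
$$f_T\to\frac{\gamma}{2\beta}\mathbb E\log(1+2\beta\mathsf G)+\frac{\varrho^2}{2\beta}\Big(\frac1{\gamma\,\mathbb Ew(\mathsf G)}-1\Big).$$
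*(ii) For the simple walk in $d=1,2$, put $r_T=\mathbb E|R|$. Uniformly in $b$,*
$$-\log Z_T(b)=(1+o_{\mathbb P}(1))\Big(\frac{|R|}2\log\frac T{r_T}+\frac{\beta b^2}{|R|}\Big).$$
*In particular, if $d=1$ and $b^2/T^{3/2}\to z\in(0,\infty)$, then $f_T$ converges in law to $z/\mathcal R$, where $\mathcal R$ is the length of the range of Brownian motion on $[0,1]$.*

Section 2 integrates out the bridge and treats the quenched model. Section 3 estimates the cost of extended pieces of chain, and Section 4 the volume of the globule. Section 5 contains the surgery, and Section 6 proves Theorems 1.1–1.3. Open problems follow in Section 7. The appendices hold an analytic lemma, two combinatorial lemmas and the one-dimensional case of Section 3.

Constants $c,C>0$ may depend on $d$, $\beta$ and $\lambda$. We write $\mathbb E_t$ for a walk with $t$ monomers. The *weight* of a path with $j$ steps is $(2d)^{-j}$.

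## 2 Integration over the bridge

**Lemma 2.1** *We have*
$$Z_T(b)=e^{-\Phi}\sqrt{T/W}\,\exp\Big(\frac{b^2}{2T}-\frac{b^2}{2W}\Big).\tag{1}$$
*Under the Gibbs measure, given $S$, the $Q_x$ are independent centred Gaussian variables of variances $w(\ell_x)$, conditioned to have sum $b$.*

*Proof:* Before conditioning, the $Q_x$ are independent with laws $N(0,\ell_x)$. Multiplying the density of $N(0,\ell)$ by $e^{-\beta Q^2}$ gives $e^{-\varphi(\ell)}$ times the density of $N(0,w(\ell))$. The conditioning contributes the ratio of the densities of $N(0,W)$ and $N(0,T)$ at $b$. □

The functions $\varphi$ and $w$ are increasing, concave and Lipschitz, and vanish at $0$. Hence $\Phi$ and $W$ increase when a path is extended, and they are subadditive under concatenation. It follows that $G_t(0)$ is non-increasing in $t$, and that
$$G_{s+t}(0)\ge G_s(0)G_t(0),\qquad \frac{|R|}{1+2\beta}\le W\le\frac{|R|}{2\beta},\qquad |R|\le C\Phi.\tag{2}$$
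Since $\varphi\ge\beta w$, we have $\lambda_c\ge\beta$. Keeping only the paths whose steps all increase a coordinate gives $2\lambda_c\le(1+2\beta)\log(4+8\beta)$.

*Proof of Theorem 1.4:* (i) By [14], $T^{-1}\#\{x:\ell_x=k\}\to\gamma^2(1-\gamma)^{k-1}$ almost surely for each $k$. The sites with $\ell_x>k$ contribute at most $CT(\log k)/k$ to $\Phi$ and to $W$. Thus $\Phi/T\to\gamma\mathbb E\varphi(\mathsf G)$ and $W/T\to\gamma\mathbb Ew(\mathsf G)$. Now apply (1).

(ii) For $d=1$, $r_T\asymp\sqrt T$ and $|R|/\sqrt T\Rightarrow\mathcal R$. For $d=2$, $|R|\sim r_T\sim\pi T/\log T$ in probability [7].

Let $\tau$ be the first return time. By time reversal, monomer $i$ visits a new site with probability $\mathbb P(\tau\ge i)$. Therefore $r_i=\mathbb E(\tau\wedge i)$, and this probability is at most $r_i/i$. By Markov's inequality, $k$ independent copies of $\tau$ have sum at least $t$ with probability at most $kr_t/t$. Hence
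$$\mathbb E\,\#\{x:1\le\ell_x\le k\}\le k\sum_{i=1}^T\frac{r_i}{i}\,\frac{r_{T-i+1}}{T-i+1}\le\frac{Ckr_T^2}{T}.$$
For $k=\lfloor(T/r_T)^{1-\varepsilon}\rfloor$ this is $o(r_T)$. Concavity also gives $\Phi\le|R|\varphi(T/|R|)$. So $\Phi\sim\frac12|R|\log(T/r_T)$ and $W\sim|R|/2\beta$ in probability, and (1) concludes. □

## 3 The cost of an extended piece of chain

**Proposition 3.1** *(i) If $0\le\lambda<\lambda_c$, then for all $t$ and $\rho$,*
$$\mathbb E_t[e^{-\Phi+\lambda W};|R|=\rho]\le Ct^Ce^{-c\rho}.$$
*(ii) If $\lambda>\lambda_c$, then for every large $y$ there is $t\le Cy$ with*
$$\mathbb E_t[e^{-\Phi};W\ge y]\ge e^{-\lambda y}.$$
*For $d=1$, this remains true if the walk is required to stay in $[0,\infty)$.*

The case $d=1$ is proved in Appendix C, so let $d\ge2$. An *$L$-connector* is a monotone path, chosen by a fixed rule, whose displacement is uniform on $\{L+1,\dots,2L\}\times\{1,\dots,L\}\times\{0\}^{d-2}$. It has at most $3L$ steps. Two paths with ranges of sizes $\rho_1,\rho_2$, joined by an $L$-connector, share on average at most $\rho_1\rho_2/L^2$ sites.

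**Lemma 3.2** *Let $\Gamma$ be a set of paths of $t$ monomers on which $|R|\le\rho$ and $W\ge\omega$, and put $B=\mathbb E_t[e^{-\Phi};\Gamma]$. Let $0<\varepsilon<1$ and $L=\lceil\varepsilon\rho\rceil$. For every $M\ge1$ there is $t_M\in[M,M(t+3L)]$ such that*
$$\mathbb E_{t_M}\big[e^{-\Phi};W\ge M(\omega-C\varepsilon^{-3})\big]\ge\tfrac12\big(B(2\rho+1)^{-d}e^{-CL}\big)^M.$$

*Proof:* At the cost of a factor $(2\rho+1)^{-d}$, keep only the paths with one given endpoint. After a reflection, its first coordinate is non-negative. Draw $M$ such paths independently, with law proportional to $e^{-\Phi}d\mathbb P$, and join them by independent $L$-connectors.

Pieces $i<j$ can meet only if $(j-i)L\le2\rho$. So $O=\sum_{i<j}|R_i\cap R_j|$ has mean at most $2M\varepsilon^{-3}$. Fix connectors for which the conditional mean obeys this bound. Then $O\le4M\varepsilon^{-3}$ with probability at least $\frac12$.

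The joined path has $W\ge M\omega-O/2\beta$ and $\Phi\le\sum_i\Phi_i+CLM$. It determines its pieces, and the connectors have weight at least $(2d)^{-3LM}$. □

*Proof of Proposition 3.1 for $d\ge2$:* (i) Take $\lambda<\lambda'<\lambda_c$ and $\Gamma=\{|R|=\rho,\ \omega\le W<\omega+1\}$, with $\omega$ an integer. Since $G_{t_M}(\lambda')$ does not grow exponentially, letting $M\to\infty$ in the lemma gives
$$Be^{\lambda'\omega}\le(2\rho+1)^d\exp(C\varepsilon\rho+C\varepsilon^{-3}).$$
By (2), only the values $\rho/(1+2\beta)-1\le\omega\le\rho/2\beta$ occur. Multiply by $e^{\lambda(\omega+1)-\lambda'\omega}$, choose $\varepsilon$ small, and sum over $\omega$.

(ii) Take $\lambda_c<\lambda'<\lambda$. There are $c>0$ and arbitrarily large $t$ for which some $\Gamma=\{\omega\le W<\omega+1\}$ has $Be^{\lambda'\omega}\ge e^{ct}$. As $B\le1$, we have $\omega\ge ct/\lambda'$. Apply the lemma with $\rho=t$, choosing first $\varepsilon$ small and then $t$ large. With $\omega'=\omega-C\varepsilon^{-3}>0$ we obtain
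$$\mathbb E_{t_M}[e^{-\Phi};W\ge M\omega']\ge\tfrac12e^{-\lambda'M\omega'}.$$
Take $M=\lceil y/\omega'\rceil$. □

## 4 Edge counts and the volume of the globule

A *multigraph* is a finitely supported family $n=(n_e)$ of non-negative integers indexed by the edges of $\mathbb Z^d$. Put $|n|=\sum_en_e$. Let $D_x$, $A_x$ and $a_x$ be the sum, maximum and minimum of the $2d$ counts at $x$. A site is *odd* if $D_x$ is odd.

A path defines a multigraph by counting its crossings of each unoriented edge, and then $D_x=2\ell_x$ except at its endpoints. We define $\Phi(n)$ and $W(n)$ with $D_x/2$ in place of $\ell_x$. For a path this changes them by $O(1)$.

Label the parallel edges of $n$. A *wiring* chooses at each site a maximal matching of the half-edges there, as in random path models [12]. At a site of degree $D$ there are $J(D)$ choices, where $J(D)=(D-1)!!$ for even $D$ and $J(D)=D!!$ for odd $D$. A wiring splits $n$ into open trails and circuits.

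For a set $\Sigma$ of sites, let $\pi_\Sigma(n)$ be the proportion of wirings in which every circuit meets $\Sigma$. This property depends only on the matchings outside $\Sigma$. Define
$$q_x(n)=J(D_x)(2d)^{-D_x/2}\prod_{e\ni x}(n_e!)^{-1/2},\qquad Y_\Sigma(n)=\pi_\Sigma(n)\prod_xq_x(n).$$

A path with counts $n$ can be labelled in $\prod_en_e!$ ways. Each labelling gives a wiring with a single trail or circuit, and each such wiring comes from at most $T$ labelled paths started at $0$. So the probability $\mathbb P(n)$ that $S$ has counts $n$ satisfies
$$\mathbb P(n)\le T\,Y_\Sigma(n)\qquad\text{whenever }0\in\Sigma.\tag{3}$$

Define the *distortion* by
$$\mathcal E_x=\tfrac12\sum_{e\ni x}n_e\log\frac{2d\,n_e}{D_x},\qquad \mathcal E=\sum_x\mathcal E_x.$$
Stirling's formula, and the bounds $(\sqrt s-1)^2\le s\log s-s+1\le(s-1)^2$, give
$$q_x\asymp e^{-\mathcal E_x}D_x^{\frac12\mathbf 1\{x\text{ odd}\}}\prod_{e\ni x}(1+n_e)^{-1/4},\qquad \mathcal E_x\asymp(\sqrt{A_x}-\sqrt{a_x})^2.\tag{4}$$

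**Lemma 4.1** *For $0<\varepsilon<1$, we have $\mathbb E[e^{(1-\varepsilon)\mathcal E};|R|=\rho]\le T^3C_\varepsilon^\rho$.*

*Proof:* By (3) and (4),
$$\mathbb P(n)e^{(1-\varepsilon)\mathcal E}\le T^2C^\rho e^{-\varepsilon\mathcal E}\prod_e(1+n_e)^{-1/2}.$$
The support of $n$ is a connected set of at most $d\rho$ edges touching $0$, so it has at most $C^\rho$ possible values. Order its edges so that each edge $e$ after the first touches an earlier edge $e^-$. By (4), $\mathcal E\ge c\sum_e(\sqrt{n_e}-\sqrt{n_{e^-}})^2$. Sum over the counts in reverse order, using
$$\sup_s\sum_{j\ge1}(1+j)^{-1/2}e^{-c\varepsilon(\sqrt j-s)^2}<\infty.$$
The first edge contributes at most $T$. □

Put $\alpha=2/(d+2)$ and $\theta=\alpha/5$. Then $T/V=T^{\alpha+o(1)}$, and
$$\mu_dTV^{-2/d}=\tfrac{1-\alpha}2V\log T.\tag{5}$$

**Lemma 4.2** *We have $G_T(0)\ge\exp(-(\frac12+o(1))V\log T)$.*

*Proof:* Let $B$ be the set of lattice points in a ball of volume $V$, and let $P_B$ be the transition matrix restricted to $B$. Smooth test functions give $1-\|P_B\|\le(\mu_d+o(1))V^{-2/d}$. Since $\langle1,P_B^{T-1}1\rangle\ge\|P_B\|^{T-1}$, from some starting point the walk stays in $B$ with probability at least $\|P_B\|^{T-1}/|B|$. On that event,
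$$\Phi\le|B|\varphi(T/|B|)=(\tfrac\alpha2+o(1))V\log T.$$
Use (5) and translation invariance. □

Call $x$ *intermediate* if $T^\theta<A_x\le T^{3\theta}$. Let $N_*$ be the number of such sites and $\mathcal E_*$ their total distortion. Let $\mathcal G_\varepsilon$ be the event
$$\#\{A_x>T^\theta\}\le(1+\varepsilon)V,\qquad\#\{A_x>T^{3\theta}\}\ge(1-\varepsilon)V,\qquad\mathcal E_*\le\varepsilon V\log T.$$

**Lemma 4.3** *Fix $K,\varepsilon>0$, and let $\mathcal B=\{|R|\le KV,\ \mathcal E\le KV\log T\}$. Then $\mathbb E[e^{-\Phi};\mathcal B]\le e^{-(\frac12-o(1))V\log T}$. Moreover, there is $c'=c'(K,\varepsilon)>0$ such that, for large $T$,*
$$\mathbb E[e^{-\Phi};\mathcal B\setminus\mathcal G_\varepsilon]\le e^{-(\frac12+c')V\log T}.$$

*Proof:* We work on $\mathcal B$. Fix $0<\delta<\theta$, and put
$$f_x=\sqrt{D_x/2},\qquad\tau^2=T^{\alpha-\delta}\ge T^{4\theta},\qquad g=(f-\tau)_+,\qquad U=\tau+g.$$
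Let $\mathcal C$ be the support of $g$, let $N=|\mathcal C|$, and let $\mathcal C^+$ consist of $\mathcal C$ and its neighbours.

We use the Donsker–Varadhan test function argument. Write $PU_x$ for the average of $U$ over the neighbours of $x$. Positivity of relative entropy gives
$$\mathcal E_x\ge\tfrac12\sum_{y\sim x}n_{xy}\log(U_y/PU_x),$$
and the right side vanishes outside $\mathcal C^+$. Summing over $x$,
$$\sum_{x\in\mathcal C^+}\mathcal E_x\ge\sum_xf_x^2\log\frac{U_x}{PU_x}\ge\sum_xf_x^2\Big(1-\frac{PU_x}{U_x}\Big)\ge\sum_xU_x(U_x-PU_x)=\mathcal D(g),$$
where $\mathcal D(g)=\frac1{2d}\sum_{\{x,y\}}(g_x-g_y)^2$, the sum being over edges. The last inequality holds because $f=U$ on $\mathcal C$, while $f\le U\le PU$ outside it.

An intermediate site $x\in\mathcal C^+$ has a neighbour $y\in\mathcal C$ with $a_y\le T^{3\theta}$. By (4), $\mathcal E_y\ge cT^{4\theta}$, while $\mathcal E_x\le CT^{3\theta}$. Such sites therefore have total distortion at most $CT^{-\theta}\mathcal E=o(V)$, and
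$$\mathcal E\ge\mathcal E_*+\mathcal D(g)-o(V).$$

Next, $\|f\|_2^2=T-1$, $\tau^2|R|=o(T)$ and $\mathcal D(g)\le KV\log T$. So Lemma A.1 gives
$$\mathcal D(g)\ge(1-o(1))\mu_dT(N+o(V))^{-2/d}.$$
With $N'=\#\{x\notin\mathcal C:A_x>T^\theta\}$, we also have
$$\Phi\ge\tfrac12\big((\alpha-\delta)N+\theta N'\big)\log T-CKV.$$
Combining these bounds with (5), we get, uniformly on $\mathcal B$,
$$\frac{2(\Phi+\mathcal E)}{V\log T}\ge\psi\Big(\frac NV+o(1)\Big)+\frac{\theta N'}V+\frac{2\mathcal E_*}{V\log T}-\delta K-o(1),$$
where $\psi(v)=\alpha v+(1-\alpha)v^{-2/d}$. This function is strictly convex, with minimum $\psi(1)=1$.

If $\mathcal G_\varepsilon$ fails, then $|N/V-1|>\varepsilon/2$, or $N'>\varepsilon V/2$, or $\mathcal E_*>\varepsilon V\log T$. For small $\delta$, the right side is then bounded below by a constant larger than $1$. In all cases it is at least $1-\delta K-o(1)$. Finally, on $\mathcal B$,
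$$e^{-\Phi}\le e^{-(\Phi+\mathcal E)}e^{\varepsilon'KV\log T}e^{(1-\varepsilon')\mathcal E}.$$
Both claims follow from Lemma 4.1 with $\varepsilon'$ small. □

## 5 Separating the globule from the rest of the chain

An error of $O(1)$ per site of the globule would be as large as the term we seek. We therefore cut the path along a thin set and compare the part inside with $G_T(0)$ itself. The cut is chosen by averaging over level sets, as in De Giorgi's slicing argument.

Let $\mathcal M$ be the set of powers of $4$ in $[T^\theta,T^{2\theta}]$, so that $|\mathcal M|\asymp\log T$. Fix $m\in\mathcal M$. A visited site other than the two endpoints is *light* if $A_x\le m$, and *heavy* if $a_x\ge4m$. Denote these sets by $\mathcal L$ and $\mathcal H$. The remaining visited sites, endpoints included, form the *seam* $\Sigma$. No edge joins $\mathcal L$ to $\mathcal H$.

Define two multigraphs by
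$$n'_e=\big\lfloor\min\{\sqrt{n_e},(2\sqrt m-\sqrt{n_e})_+\}^2\big\rfloor,\qquad n''_e=\big\lfloor\min\{\sqrt{n_e},2(\sqrt{n_e}-\sqrt m)_+\}^2\big\rfloor.$$
The pair $(n'_e,n''_e)$ equals $(n_e,0)$ if $n_e\le m$, and $(0,n_e)$ if $n_e\ge4m$. The cost of the cut is
$$\kappa_m=|\Sigma|\log T+\sum_x\Delta_x,\qquad\Delta_x=\big(\mathcal E_x(n')+\mathcal E_x(n'')-\mathcal E_x(n)\big)_+ .$$

**Lemma 5.1** *On $\{\mathcal E\le KV\log T\}$,*
$$\min_{m\in\mathcal M}\kappa_m\le C\,(N_*+\mathcal E_*/\log T)+o(V),$$
*where $C$ does not depend on $K$.*

*Proof:* We have $\Delta_x=0$ unless $A_x>m$ and $a_x<4m$. Up to rounding, $\sqrt{n'_e}$ and $\sqrt{n''_e}$ are $2$-Lipschitz functions of $\sqrt{n_e}$. Hence (4) gives $\Delta_x\le C(\mathcal E_x+1)$.

We also have $\Delta_x\le C\sqrt{mA_x}$ when $A_x>m$. Indeed, $\mathcal E_x(n')\le Cm$. To pass from $n$ to $n''$ we only lower counts that are below $4m$. Along the way, $\partial\mathcal E_x/\partial n_e\ge-\frac12\log(A_x/n_e)$, with $A_x$ the original maximum. So the distortion increases by at most $C\int_0^{4m}\sqrt{A_x/s}\,ds$.

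Now sum $\kappa_m$ over $m$. The endpoints contribute $O(\log^2T)$ to the terms $|\Sigma|\log T$. All other contributions come from sites with $A_x>T^\theta$.

- If $A_x\le2a_x$, the site contributes only when $A_x/8<m<A_x$. This happens for at most two values of $m$, and only if $x$ is intermediate. Its total contribution is at most $C(\log T+\mathcal E_x)$.
- If $A_x>2a_x$, then $\mathcal E_x\ge cA_x$. The site contributes at most $C\log^2T+C\sqrt{A_x\min(A_x,T^{2\theta})}$. This is at most $C\mathcal E_x$ if $x$ is intermediate, and at most $CT^{-\theta/2}\mathcal E_x$ otherwise.

Thus
$$\sum_m\kappa_m\le C\big(N_*\log T+\mathcal E_*+T^{-\theta/2}\mathcal E+\log^2T\big).$$
Divide by $|\mathcal M|$. □

Let $\mathcal A_K=\{\Phi\le KV\log T,\ \mathcal E\le KV\log T\}$.

**Proposition 5.2** *Let $0\le\lambda<\lambda_c$. There is $C_0=C_0(d,\beta,\lambda)$ such that, for all fixed $K,y,v>0$ and uniformly in $m\in\mathcal M$,*
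$$\mathbb E\big[e^{-\Phi+\lambda W};\mathcal A_K,\ \kappa_m\le yV,\ |\mathcal H|\le vV\big]\le G_T(0)\exp\Big[\Big(\frac{\lambda v}{2\beta}+C_0y+o(1)\Big)V\Big].$$

*Proof:* Put $k=\lfloor yV/\log T\rfloor$ and $\Lambda=[-T,T]^d\cap\mathbb Z^d$. Then $|\Sigma|\le k$, and factors $T^{Ck}$ can be absorbed into $e^{C_0yV}$.

*Step 1: factorisation.* A circuit that avoids $\Sigma$ lies entirely in $\mathcal L$ or entirely in $\mathcal H$. Hence $\pi_\Sigma(n)=\pi_\Sigma(n')\pi_\Sigma(n'')$. Outside $\Sigma$ we have $q_x(n)=q_x(n')q_x(n'')$. On $\Sigma$, (4) gives $q_x(n)\le T^Ce^{\Delta_x}q_x(n')q_x(n'')$. Using (3) and $w\le1/2\beta$ on $\mathcal H$, we obtain
$$\mathbb P(n)e^{-\Phi+\lambda W}\le T^{Ck}e^{(y+\lambda v/2\beta)V}\;Y_\Sigma(n')e^{-\Phi(n')+\lambda W(n')}\;Y_\Sigma(n'')e^{-\Phi(n'')}.\tag{6}$$

There are at most $T^{Ck}$ choices for $\Sigma$ and the counts on the edges touching it. These data, together with $n'$ and $n''$, determine $n$. So we fix $\Sigma$ and sum separately over the $n'$ and the $n''$ that can occur. Neither has an odd site outside $\Sigma$. By Lemma B.1, at a cost $T^k$, each factor $Y_\Sigma$ may be replaced by the total weight of the ordered families of at most $2k$ paths with the given counts.

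*Step 2: the heavy part.* On $\mathcal A_K$, (2) gives $|n|-|n''|\le4md|R|\le T^{1-3\theta+o(1)}$. So $|n''|\ge T'$, where $T'$ is the largest even integer below $T-T^{1-2\theta}$.

Let $\xi_x$ be independent copies of $\beta\,N(0,1)^2$, so that $\mathbb E_\xi e^{-\ell\xi_x}=e^{-\varphi(\ell)}$. Consider the symmetric matrix on $\Lambda$
$$M_\xi(x,z)=\tfrac1{2d}\,e^{-(\xi_x+\xi_z)/2}\mathbf 1_{x\sim z},\qquad\|M_\xi\|\le1.$$
Fix the number of paths, their endpoints $x_i,z_i$, and their numbers of steps $t_i$. This costs $T^{Ck}$. The sum of the weights times $e^{-\Phi(n'')}$ is then at most
$$\mathbb E_\xi\prod_iM_\xi^{t_i}(x_i,z_i)\le\mathbb E_\xi\|M_\xi\|^{T'}\le\mathbb E_\xi\operatorname{tr}M_\xi^{T'}\le|\Lambda|\,G_{T'}(0).\tag{7}$$
By (2) and Lemma 4.2,
$$G_{T'}(0)\le G_T(0)/G_{T-T'}(0)\le G_T(0)e^{o(V)}.$$
The sum over $n''$ is therefore at most $T^{Ck}e^{o(V)}G_T(0)$.

*Step 3: repairing the parity of the light part.* We claim that for each $n'$ there is a family $\zeta$ of at most $k$ paths in $\Lambda$, with $o(V)$ steps in total, such that every component of $n'+n(\zeta)$ has at most two odd sites.

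Let $d\ge2$. The multigraph $n-n'$ lives on $\mathcal H\cup\Sigma$, and its odd sites lie in $\Sigma$. Each connected component of $\mathcal H\cup\Sigma$ contains an even number of them.

Put $s=\lceil(\log T)^{1/(2d)}\rceil$. Delete from $\mathcal H\cup\Sigma$ the interior of every cube $sz+[0,s]^d$, $z\in\mathbb Z^d$, that is contained in $\mathcal H$. The boundary of a cube is connected, so no two seam sites become disconnected. Every other cube that meets $\mathcal H\cup\Sigma$ contains a seam site, because a non-heavy neighbour of a heavy site belongs to $\Sigma$. The remaining set thus has at most
$$Cs^dk+C|\mathcal H|/s=o(V)$$
sites. In a spanning forest of this set, pair the odd sites of $n-n'$ by paths of minimal total length. These paths are edge-disjoint, and we take them as $\zeta$. Then $n'+n(\zeta)$ has the same odd sites as $n$, so it has at most two.

For $d=1$, let $\zeta$ consist of the single edges with both ends in $\Sigma$ on which $n_e-n'_e$ is odd. On its support, $n'+n(\zeta)$ then has the parity of $n$. The edges with odd $n_e$ form an interval, so each component has at most two odd sites. This proves the claim.

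*Step 4: the light part.* Choose one such $\zeta$ for each $n'$. Let $\eta$ be a family of at most $2k$ paths with counts $n'$. By Lemma B.2, the paths of $\eta$ and $\zeta$ can be cut into at most $9k$ segments and reassembled into paths $\sigma^1,\dots,\sigma^r$ with disjoint ranges, where $r\le3k$.

The family $\eta$ is recovered by listing the positions and directions of its segments. So the map $\eta\mapsto(\sigma^i)$ is at most $T^{Ck}$-to-one. Adding $\zeta$ changes the weight, and also $e^{-\Phi+\lambda W}$, by a factor $e^{o(V)}$. Since the ranges are disjoint, $\Phi$ and $W$ add over the $\sigma^i$, up to $O(k)$ from their endpoints. The sum over $n'$ is therefore at most
$$T^{Ck}e^{o(V)}\sum_{r\le3k}\Big(|\Lambda|\sum_{t\le2T}G_t(\lambda)\Big)^r\le T^{Ck}e^{o(V)},$$
by Proposition 3.1(i). Insert this bound and that of Step 2 into (6). □

## 6 Asymptotics of the annealed free energy

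Let $\nu_T$ be the law of $S$ weighted by $e^{-\Phi}/G_T(0)$.

*Proof of Theorem 1.3:* Let $\lambda=h^2/2<\lambda_c$. We use the surgery twice, first to bound the range and then to identify the constant.

By Proposition 3.1(i), the event $|R|>K_1V\log T$ contributes at most $e^{-2V\log T}$ to $G_T(\lambda)$ when $K_1$ is large. On its complement, $\lambda W\le CK_1V\log T$. Lemma 4.1 with $\varepsilon=\frac12$ then shows that, for $K$ large,
$$\mathbb E[e^{-\Phi+\lambda W};\mathcal A_K^c]\le e^{-V\log T}.\tag{8}$$
By Lemma 4.2, this is at most $e^{-\frac13V\log T}G_T(0)$.

On $\mathcal A_K$, at most $CKV$ sites have $A_x>T^\theta$, since each adds at least $c\log T$ to $\Phi$. So $|\mathcal H|\le CKV$, and by Lemma 5.1 some $m$ has $\kappa_m\le CKV$. Summing Proposition 5.2 over $m$ gives
$$G_T(\lambda)\le e^{CV}G_T(0)\qquad\text{for every }\lambda<\lambda_c.$$
Apply this at some $\lambda'\in(\lambda,\lambda_c)$. With (2), we get, for every $K_2$,
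$$\mathbb E[e^{-\Phi+\lambda W};|R|>K_2V]\le e^{(C-cK_2)V}G_T(0).\tag{9}$$

On $\{|R|\le K_2V\}$ we have $e^{\lambda W}\le e^{CK_2V}$, which is negligible on the scale of Lemma 4.3. Together with (8), (9) and Lemma 4.2, that lemma shows that for all $\varepsilon,M>0$ and all large $T$,
$$\mathbb E[e^{-\Phi+\lambda W};\mathcal G_\varepsilon^c]\le e^{-MV}G_T(0).\tag{10}$$
At $\lambda=0$, the same estimates give $\log G_T(0)\sim-\frac12V\log T$.

On $\mathcal A_K\cap\mathcal G_\varepsilon$ we have $|\mathcal H|\le(1+\varepsilon)V$, $N_*\le2\varepsilon V$ and $\mathcal E_*\le\varepsilon V\log T$. So some $m$ now has $\kappa_m\le C\varepsilon V$. A second application of Proposition 5.2, with (8) and (10), yields
$$G_T(\lambda)\le G_T(0)\,e^{(\lambda/2\beta+C\varepsilon)V}.$$
Conversely, $\nu_T(\mathcal G_\varepsilon)\to1$ by (10), and on $\mathcal G_\varepsilon$ we have $W\ge(1-\varepsilon-o(1))V/2\beta$. This gives the matching lower bound. □

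**Lemma 6.1** *For $y\ge0$, $\varepsilon>0$ and large $T$,*
$$\nu_T\Big(W\ge\big(\tfrac1{2\beta}+y-\varepsilon\big)V\Big)\ge e^{-(\lambda_cy+\varepsilon)V}.$$

*Proof:* The case $y=0$ follows from (10). For $y>0$, take $\lambda>\lambda_c$ close to $\lambda_c$ and $\delta>0$ small. Proposition 3.1(ii) supplies *tails* of some length $t=O(V)$, with $W\ge yV$ and total $e^{-\Phi}$-weight at least $e^{-\lambda yV}$. We attach them to a typical path of length $T_1=T-O(V)$. Note that $V_{T_1}\sim V$ and $G_{T_1}(0)\ge G_T(0)$.

For $d\ge2$, put $L=\lceil\delta V\rceil$ and $T_1=T-t-3L$. By (9) and (10), the paths of length $T_1$ in $\mathcal G_\delta\cap\{|R|\le K_2V\}$ have total $e^{-\Phi}$-weight at least $\frac12G_T(0)$, if $K_2$ is large. Join such a path to a tail by an $L$-connector. Their mean overlap is $O(V^2/L^2)=O(1)$. As in Lemma 3.2, we can fix a connector for which the overlap is $O(1)$ on half of the total weight. Extend the resulting path to length $T$ in a fixed way. The connector and the extension cost $e^{-CL}$, and
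$$W\ge\Big(\frac{1-\delta}{2\beta}+y-o(1)\Big)V.$$

For $d=1$, let $T_1$ be the largest even integer below $T-t$. With $M_\xi$ as in (7),
$$c\,G_{T_1}(0)\le G_{T_1+1}(0)\le|\Lambda|\,\mathbb E_\xi\operatorname{tr}M_\xi^{T_1}.$$
Every cycle counted by the trace has a cyclic shift that ends at its rightmost site. Hence
$$\mathbb E_{T_1}[e^{-\Phi};S_{T_1}=\max_iS_i]\ge T^{-C}G_{T_1}(0).$$
By (10), we may further impose $\mathcal G_\delta$ at the cost of a factor $\frac12$. Step to the right and append a tail that stays to the right of its starting point. There is no overlap. Extend to length $T$ as before.

In both cases, subadditivity of $\Phi$ gives the claim once $\delta$ and $\lambda-\lambda_c$ are small. □

*Proof of Theorem 1.1:* By (1) and $1\le T/W\le CT$,
$$\log\frac{\overline Z_T(b)}{\overline Z_T(0)}=\log\nu_T\big[e^{-b^2/2W}\big]+\frac{b^2}{2T}+O(\log T).$$
The last two terms are $o(V+b)$. Passing to subsequences, we may assume that $b/V\to u\in[0,\infty]$. For finite $u$, direct computation gives
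$$I(u)=\sup_{0\le h<h_c}\Big(hu-\frac{h^2}{4\beta}\Big)=\min_{v\ge1/2\beta}\Big(\lambda_c\Big(v-\frac1{2\beta}\Big)+\frac{u^2}{2v}\Big).\tag{11}$$
The minimum is attained only at $v_*=\max(1/2\beta,u/h_c)$.

Since $b^2/2W\ge hb-h^2W/2$, Theorem 1.3 gives, for each $h<h_c$,
$$\nu_T\big[e^{-b^2/2W}\big]\le\exp\Big(-hb+\frac{h^2}{4\beta}V+o(V)\Big).$$
This proves the upper bound, including for $u=\infty$. For finite $u$, the lower bound follows from (11) and Lemma 6.1 with $y=v_*-1/2\beta$.

For $u=\infty$, fix $\lambda>\lambda_c$ and apply Proposition 3.1(ii) with $y=b/h_c$. The tail has length $t=O(b)<T$. Follow it by an arbitrary path of length $T-t$. Since $G_{T-t}(0)\ge G_T(0)$, subadditivity gives $\nu_T(W\ge b/h_c)\ge e^{-\lambda b/h_c}$. Hence
$$\nu_T\big[e^{-b^2/2W}\big]\ge e^{-(\lambda/h_c+h_c/2)b}.$$
Let $\lambda\downarrow h_c^2/2$. □

*Proof of Theorem 1.2:* By (1), the Gibbs law of $S$ is $\nu_T$ weighted by $W^{-1/2}e^{-b^2/2W}$. Its normalising constant is $e^{-VI(u)+o(V)}$. So (10) shows that every $\mathcal G_\varepsilon$ has Gibbs probability tending to $1$.

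For large $T$, we have $\{A_x>T^{3\theta}\}\subset\mathcal K\subset\{A_x>T^\theta\}$. Therefore $|\mathcal K|/V\to1$, and $W_{\mathcal K}=\sum_{x\in\mathcal K}w(\ell_x)$ satisfies $W_{\mathcal K}/V\to1/2\beta$.

Theorem 1.3 and Markov's inequality give, for $v\ge1/2\beta$,
$$\nu_T(W\ge vV)\le e^{-\lambda_c(v-1/2\beta)V+o(V)}.$$
Split the values of $W/V$ into finitely many short intervals and a half-line. Uniqueness of the minimiser in (11) then implies $W/V\to v_*$. Hence
$$\frac{W-W_{\mathcal K}}V\to\frac{(u-u_c)_+}{h_c}.$$
Since $1/(1+2\beta)\le w(\ell)\le1/2\beta$ for $\ell\ge1$, this gives the statement about $|R\setminus\mathcal K|$. The number of monomers outside $\mathcal K$ is then $O(VT^{1/(d+2)})=o(T)$.

Finally, by Lemma 2.1, given $S$ the charge of $\mathcal K$ is Gaussian, with mean $bW_{\mathcal K}/W$ and variance at most $W_{\mathcal K}=O(V)$. Divided by $V$, it tends to $u/(2\beta v_*)=\min(u,u_c)$. □

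## 7 Conclusions and open problems

For the annealed chain, adding a unit of charge to the globule costs $2\beta b/V$, while placing it outside costs $h_c$. The transition occurs when these two costs are equal. The critical charge $h_cV/2\beta$ is smaller than $\sqrt T$ for $d=1$, of order $\sqrt{T/\log T}$ for $d=2$, and larger than $\sqrt T$ for $d\ge3$.

Several questions remain. We have not described the geometry of the part outside the globule, nor the width of the critical window. The annealed results use Gaussian charges, both in (1) and in (7), and it would be interesting to treat lattice charges. We have also not addressed the construction of infinite-volume Gibbs measures proposed in [13].

## A A Faber–Krahn inequality on the lattice

**Lemma A.1** *If $g\ge0$ is supported on $N$ sites and $\tau>0$, then*
$$\mathcal D(g)\ge\mu_d\big(N+C\mathcal D(g)/\tau^2\big)^{-2/d}\big(\|g\|_2-C\sqrt{\mathcal D(g)}-C\tau\sqrt N\big)_+^2 .$$

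*Proof:* Let $\tilde g$ be the multilinear interpolation of $g$. By convexity, $\frac1{2d}\int|\nabla\tilde g|^2\le\mathcal D(g)$. Also, $\tilde g$ is within $C\sqrt{\mathcal D(g)}$ in $L^2$ of the piecewise constant extension of $g$. Hence $\hat g=(\tilde g-\tau)_+$ has $L^2$ norm at least the last bracket.

The support of $\hat g$ lies in the unit cubes having a vertex where $g>\tau$. At most $N$ of these have $g>0$ at all vertices, and at most $C\mathcal D(g)/\tau^2$ have a vertex where $g=0$. Apply the Faber–Krahn inequality in $\mathbb R^d$ to $\hat g$. □

## B Rebuilding paths from edge counts

**Lemma B.1** *Suppose that $|n|\le T$ and that all odd sites of $n$ lie in $\Sigma$. Let $F$ be the number of ordered families of at most $2|\Sigma|$ paths with total counts $n$. Then*
$$Y_\Sigma(n)\le T^{|\Sigma|}(2d)^{-|n|}F.$$

*Proof:* Choose matchings outside $\Sigma$ that close no circuit. There are $\pi_\Sigma(n)\prod_{x\notin\Sigma}J(D_x)$ ways to do so. Then treat the sites of $\Sigma$ one at a time.

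At an odd site, first choose the unmatched half-edge. While $r\ge4$ half-edges are free, match the first of them without closing a circuit. At least $r-2$ partners allow this. The last pair is forced. This gives at least $J(D_x)/T$ matchings at $x$, each closing at most one circuit.

Every resulting wiring has at most $|\Sigma|$ circuits and at most $|\Sigma|/2$ open trails. Open the circuits, then orient and order the paths by a fixed rule. The labelled family determines the wiring, since an open trail cannot have both ends at one site. Each unlabelled family has $\prod_en_e!$ labellings, and the bound follows. □

**Lemma B.2** *Consider $j$ paths whose total multigraph has at most two odd sites in each component. They can be cut into at most $3j$ segments which, after reversing some of them, can be reassembled into one path per component.*

*Proof:* Take a spanning forest of the intersection graph of the paths. For each of its edges, cut the two paths at a common site. This produces at most $3j$ segments. Regard each segment as an edge joining its endpoints. The resulting graph has one component for each original component, and it has the same odd sites. Apply Euler's theorem. □

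## C Extended pieces in dimension one

We prove Proposition 3.1 for $d=1$ using Knight's description of the edge counts [11], as in [3]. Given its counts and endpoints, a path is specified by ordering the departures at each site. The only constraint is that the last departure from each site other than the final one points towards the final one.

Consider a site that is neither an endpoint of the path nor an extremity of its range. Let $i$ be the count of its edge on the side of the final site, and $j$ the other count. Then $i,j\ge1$ have the same parity. With $\ell=(i+j)/2$, the site contributes to $\mathbb P(n)e^{-\Phi+\lambda W}$ the factor
$$\mathsf K_\lambda(i,j)=\binom{\ell-1}{\lfloor j/2\rfloor}2^{-\ell}e^{-\varphi(\ell)+\lambda w(\ell)}.$$
Each of the at most four other sites contributes at most $C$.

Set $\mathsf K_\lambda(i,j)=0$ if the parities differ. The kernel is symmetric on odd indices, and $\sqrt{j/i}\,\mathsf K_\lambda(i,j)$ is symmetric on even indices. Let $r_N(\lambda)$ be the spectral radius of its restriction to $\{1,\dots,N\}$, and let $r(\lambda)=\sup_Nr_N(\lambda)$. The $k$-th power of this restriction has entries at most $\sqrt N\,r_N(\lambda)^k$.

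Suppose that $r(\lambda)\le1$. Summing over the positions of the exceptional sites and their adjacent counts gives
$$\mathbb E_t[e^{-\Phi+\lambda W};|R|=\rho]\le Ct^Cr(\lambda)^{\rho}.\tag{12}$$

Suppose instead that $r(\lambda)>1$. By the Perron–Frobenius theorem, there are $N$ and $i\in\{1,2\}$ such that the restricted kernel satisfies $\mathsf K_\lambda^k(i,i)\ge c\,r_N^k$, with $r_N>1$. Fix $k$ large. Then there is $\omega\ge1$ such that the count sequences from $i$ to $i$ across $k$ sites, with entries at most $N$ and $\omega\le\sum w(\ell)<\omega+1$, have total $\mathsf K_0$-weight at least $2e^{-\lambda\omega}$.

Concatenate $M$ such sequences and add a site at each end. We obtain the counts of paths started at their leftmost site. These paths end at their rightmost site if $i=1$, and are closed if $i=2$. For some length $t\in[M,CM]$, therefore,
$$\mathbb E_t[e^{-\Phi};W\ge M\omega,\ \min_iS_i\ge0]\ge cM^{-1}2^Me^{-\lambda M\omega}.\tag{13}$$
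In particular, $\limsup_tt^{-1}\log G_t(\lambda)>0$.

If $\lambda>\lambda_c$, then (12) cannot hold. So $r(\lambda)>1$, and (13) with $M=\lceil y/\omega\rceil$ proves part (ii). If $\lambda<\lambda'<\lambda_c$, then (13) cannot hold at $\lambda'$. So $r(\lambda')\le1$, whence $r(\lambda)\le e^{-(\lambda'-\lambda)/(1+2\beta)}<1$, and (12) proves part (i). □
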